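\documentclass[11pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\Exp}{{\mathbb E}}
\DeclareMathOperator{\Reverse}{Reverse}
\newcommand{\eps}{\varepsilon}
\newcommand{\Order}{\mathrm{O}}
\newcommand{\smallo}{\mathrm{o}}

\begin{document}

\title{A Counting Proof of the Unidirectional Streaming\\ Lower Bound for Reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fran\c{c}ois, Jain and Magniez proved that reversing $n$ bits in $p$
unidirectional passes, from a read-only stream to a write-only stream,
takes $\Omega(n/p)$ bits of memory, even with randomization. We replace
their information-theoretic proof by a short counting argument: every
input that is reversed correctly can be recovered from half of its bits
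and at most $p$ configurations of the algorithm. The resulting bound is
asymptotically within a factor $2$ of the naive algorithm.

We also give short proofs of their other lower bounds, namely
$\Omega(n/p)$ when only the error on each output bit is bounded, and
$\Omega(n/p^2)$ when one of the two streams is read-write.
\end{abstract}

\section{Introduction}

\textbf{Background and Motivations.}
A streaming algorithm with a long output needs a second stream to write
on, and two independently moving heads are much harder to analyze than
one. Sorting, for instance, needs many passes over a single stream when
memory is small~\cite{mp80}, but only $\Order(\log n)$ passes over two
read-write streams~\cite{cy91}. The lower bounds of~\cite{bjr07,ghs09}
for several read-write streams apply to $\smallo(\log n)$ passes.

Fran\c{c}ois, Jain and Magniez~\cite{fjm14} went well beyond this range
by allowing one input stream and one output stream, both scanned in a
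fixed direction. Their main lower bound (Theorem~1 in the arXiv version)
concerns reversal of an $n$-bit string with read-only input and
write-only output. It states that $p$ passes and error at most $1/10$
require space $s=\Omega(n/p)$. The proof synchronizes the two streams and
assumes $s\geq\log n$. It then bounds the mutual information carried
through each pass, conditioned on the random point where the heads meet.
A variant of Fano's inequality for partly written outputs relates this
information to the bits written in that pass, and a concavity argument
adds up the passes. We know of no later proof. The same paper shows that
the complexity becomes $\Theta(n/p^2)$ if one stream is read-write.

\smallskip

\textbf{Our results.}
In Section~\ref{sec:rowo} we prove the $\Omega(n/p)$ bound by counting
(Theorem~\ref{thm:main}). The proof uses no entropy and no auxiliary
lemma. It allows error $1/2$, and needs neither synchronized passes nor
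the assumption $s\geq\log n$.

The idea is to group the output bits by side instead of by pass. Number
the output backwards, so that the task is to copy each bit to the cell
with the same index. Given a few recorded configurations, each output bit
is computed either from the input bits on its left or from those on its
right. One of the two sides accounts for half of the output. A decoder
that starts from that side therefore gets half of the input for free.

The same decoder handles algorithms that are only required to get each
single bit right with probability $1-\eps$. This variant is noted
in~\cite{fjm14} for $\eps\leq1/10$, and we obtain it for every $\eps<1/2$
(Theorem~\ref{thm:bitwise}). In Section~\ref{sec:rw} a second encoding
gives both $\Omega(n/p^2)$ lower bounds (Theorem~\ref{thm:rw}). We do not
revisit the algorithms of~\cite{fjm14} for read-write streams.

Several ingredients are borrowed. The backward numbering comes
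from~\cite{fjm14}, as does the choice to examine the memory when a pass
starts and when the heads meet. Replaying a run from recorded states goes
back to Hennie's crossing sequences~\cite{h65}. Omitting the bits that
are forced by earlier ones is the idea of the satisfiability coding
lemma~\cite{ppz99}, and of the acyclic-subgraph bound for index
coding~\cite{bbjk11}. Frank and Ammer~\cite{fa17} also compress by
choosing the better of two directions, in their case in time. We fix the
coins as in the stack construction of a Markov chain~\cite{df91}.
Finally, Theorem~\ref{thm:rw} adapts to writable streams the ``unchecked
block'' argument that Schweikardt~\cite{s09} gives for set disjointness
on read-only streams.

\section{Preliminaries}

We work in the model of~\cite{fjm14}. An algorithm has $s\geq1$ bits of
memory and two streams. The input stream $X$ initially holds
$x\in\{0,1\}^n$ in cells $1,\dots,n$, and is read-only (RO) or read-write
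(RW). The output stream $Y$ is initially blank, and is write-only (WO) or
read-write. A write-only stream cannot be read, and no run writes twice
in one of its cells. An RO/WO algorithm has an RO input and a WO output,
and similarly for the other combinations.

We number the cells of $Y$ backwards. Computing $\Reverse$ then means
ending with $Y[i]=x[i]$ for $1\leq i\leq n$. The input head is on cell
$a$, initially $1$, and moves right. The output head is on cell $b$,
initially $n$, and moves left. An RO or WO stream has $n$ cells, whereas
an RW stream may extend arbitrarily far in the direction of its head.

A \emph{configuration} consists of $a$, $b$, the memory, and the symbol
under each head that is allowed to read. In one \emph{step}, depending
arbitrarily on the configuration and on fresh coins, the algorithm
updates its memory and may write under the heads that are allowed to
write. It then halts or makes exactly one of the moves
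\[
a\gets a+1,\qquad b\gets b-1,\qquad
\text{a \emph{rewind} } a\gets1 \text{ or } b\gets n .
\]
Computation between moves is thus free, and simultaneous moves can be
serialized with $\Order(1)$ extra bits. A \emph{$p$-pass} algorithm makes
at most $p$ passes over the two streams together, hence fewer than $p$
rewinds. It has \emph{error} $\eps$ if, on every input, its output is
correct with probability at least $1-\eps$. We write $\log$ for the
logarithm in base $2$.

\section{Lower bounds for reversal}

\subsection{The Read-only/Write-only model}
\label{sec:rowo}

For $p\geq2$, the naive algorithm makes a single pass on $Y$, and uses
each of $p-1$ passes on $X$ to fetch the next $\lceil n/(p-1)\rceil$ bits
to be written. Its space is $n/(p-1)+\Order(\log n)$. The following bound
matches this within a factor $2+\smallo(1)$ when $1\ll p\ll n/\log n$.

\begin{theorem}
\label{thm:main}
Let $0\leq\eps\leq1/2$. If a randomized $p$-pass RO/WO algorithm computes
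$\Reverse$ on $\{0,1\}^n$ with error $\eps$ and space $s$, then
$s=\Omega(n/p)$. More precisely, for $p\leq n$,
\[
s\;\geq\;\frac{n}{2p}-\log\frac np-6 .
\]
\end{theorem}

\begin{proof}
\emph{Phases.}
Cut the run after each rewind and whenever $a=b$. Call a piece a
\emph{left phase} if it starts with $a<b$, and a \emph{right phase}
otherwise. Every move other than a rewind lowers $b-a$ by one. So there
are at most $p$ phases of each type, and every step of a left phase
begins with $a<b$. A phase \emph{reads} a cell when it advances the input
head onto it. Since $a$ only increases and $b$ only decreases,
\begin{equation}
\tag{$*$}\label{eq:side}
\begin{array}{l}
\text{when a left phase writes $Y[i]$, it has read only cells $j<i$;}\\
\text{when a right phase writes $Y[i]$, it has read only cells $j>i$.}
\end{array}
\end{equation}
The \emph{left log} of the run is the multiset of the starting
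configurations of its left phases. The \emph{right log} is defined
likewise.

\emph{Coins.}
For each configuration $c$ and each $k\geq1$, draw an independent random
tape, and let the $k$-th phase that starts in $c$ take its coins from
this tape. No tape is used twice, so the distribution of the run is
unchanged. By averaging, we can fix the tapes so that the output is
correct on at least $2^{n-1}$ inputs. A log now lets us replay each of
its phases for as long as we know the input bits that the phase reads.

\emph{Encoding.}
Let $x$ be one of these inputs. Each cell $Y[i]$ is written exactly once,
with the value $x[i]$. Suppose that left phases write at least $n/2$
cells. Encode $x$ by its left log and by the list of the bits $x[i]$ that
right phases write, in increasing order of $i$, padded to length
$\lfloor n/2\rfloor$.

We decode from left to right. Knowing $x[1],\dots,x[i-1]$, replay each
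phase of the log until it ends or needs to read a cell $j\geq i$. If some
left phase writes $Y[i]$, then by~\eqref{eq:side} the replay reaches this
write, and we learn $x[i]$. If the replay shows no write in $Y[i]$, then
$x[i]$ is the next bit of the list.

If instead right phases write more than $n/2$ cells, exchange left and
right throughout. The configurations in the log tell the decoder which
case applies.

\emph{Counting.}
Let $p\leq n$. A phase starts with $a=1$, $b=n$ or $a=b$, hence in one of
at most $K=3n\cdot2^{s+1}$ configurations. The number of multisets of at
most $p$ such configurations is at most
\begin{equation}
\label{eq:N}
N=\binom{K+p}{p}\leq\Bigl(\frac{e(K+p)}{p}\Bigr)^{p}
\leq\Bigl(\frac{2^{s+5}\,n}{p}\Bigr)^{p}.
\end{equation}
The encoding is injective, so $2^{n-1}\leq N\,2^{n/2}$. Taking logarithms
gives $n/2-1\leq p\,(s+5+\log(n/p))$, and the stated inequality follows.
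It implies $s\geq n/(4p)$ when $n/p\geq64$. In all other cases,
$s\geq1>n/(64p)$.
\end{proof}

This completes the proof of the main lower bound. When only individual
bits are reliable, we use the same decoder to guess bits instead of
recovering them.

\begin{theorem}
\label{thm:bitwise}
Let $0\leq\eps<1/2$ and $p\leq n$. Suppose that a randomized $p$-pass
RO/WO algorithm with space $s$ ends with $Y[i]=x[i]$ with probability at
least $1-\eps$, for every $x$ and every $i$. Then
\[
s\;\geq\;(1-2\eps)^2\,\frac{n}{6p}-\log\frac np-5 .
\]
In particular $s=\Omega(n/p)$ for each fixed $\eps<1/2$.
\end{theorem}

\begin{proof}
Let $\gamma=1-2\eps$ and let $x$ be uniform. The \emph{score} of a run is
its number of correct writes minus its number of wrong writes. The
expected score is at least $\gamma n$, and we fix the tapes of the
previous proof so that this remains true.

Fix any multiset $\tau$ of at most $p$ possible starting configurations,
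all of one type. Scan $x$ in the decoding order for that type. Before
looking at $x[i]$, replay the phases of $\tau$ as above, in some fixed
order, and guess that $x[i]$ is the first bit they write in $Y[i]$.
Abstain if they write none. Let $Z_\tau$ be the number of correct guesses
minus the number of wrong ones.

Each guess depends only on bits scanned earlier, so it is correct with
conditional probability $1/2$. Hence
$\Exp e^{\theta Z_\tau}\leq(\cosh\theta)^n\leq e^{\theta^2n/2}$ for every
$\theta>0$. There are at most $N$ choices of $\tau$, so Jensen's
inequality gives
\[
\Exp\max_\tau Z_\tau\;\leq\;\frac1\theta\ln\sum_\tau\Exp e^{\theta Z_\tau}
\;\leq\;\frac{\ln N}{\theta}+\frac{\theta n}{2}.
\]
By~\eqref{eq:side}, the score of a run is the sum of $Z_\tau$ over its two
logs. Therefore $\gamma n\leq(2\ln N)/\theta+\theta n$. With
$\theta=\gamma/2$ we get $\ln N\geq\gamma^2n/8$, so
$\log N\geq\gamma^2n/6$, and~\eqref{eq:N} concludes the proof.
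\end{proof}

\subsection{The Read-only/Read-write and Read-write/Write-only models}
\label{sec:rw}

A read-write stream can carry information from one phase to another, so
phases can no longer be replayed separately. We recover one block of the
input instead of half of it. Here we assume $s\geq\log n$, as the proofs
in~\cite{fjm14} do.

\begin{theorem}
\label{thm:rw}
Let $0\leq\eps\leq1/2$. If a randomized $p$-pass RO/RW or RW/WO algorithm
computes $\Reverse$ on $\{0,1\}^n$ with error $\eps$ and space
$s\geq\log n$, then $s=\Omega(n/p^2)$. This holds however long the
read-write stream grows, and even if the write-only stream may be
overwritten.
\end{theorem}

\begin{proof}
We may assume $p<n$. Let $t$ denote the number of rewinds made so far. No
triple $(t,a,b)$ occurs twice in a run, so we can give each triple its own
coins. Fix them so that the output is correct on at least $2^{n-1}$
inputs, and let $x$ be one of these inputs.

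Choose in advance $p+1$ disjoint blocks of $\ell=\lfloor n/(p+1)\rfloor$
consecutive indices in $\{1,\dots,n\}$. Between rewinds the heads move in
opposite directions, so they can be together in at most one block. Hence
the run on $x$ has a block $I$ that never contains both heads at once.
Encode $x$ by $I$, by its $n-\ell$ bits outside $I$, and by the values of
$t$, $a$, $b$ and the memory at the start of each of the following
periods.

\emph{RO/RW.}
Take the maximal periods during which the output head is in $I$. There
are at most $p$ of them. They access $X$ only outside $I$, where we know
it. They access $Y$ only inside $I$, where it is initially blank and is
modified at no other time. So we can replay them in order, maintaining
$Y[I]$, and we end with $Y[I]=x[I]$.

\emph{RW/WO.}
Take the maximal periods during which the input head is outside $I$.
There are at most $p+1$ of them. They never read $Y$. They access $X$ only
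outside $I$, where we know its initial content and where it is modified at
no other time. So we can replay them in order, maintaining that part of
$X$. They contain every write in $Y[I]$, so again we learn $x[I]$.

In both cases a period starts with $1\leq a\leq n+1$ and $1\leq b\leq n$,
so it is recorded in $s+\Order(\log n)=\Order(s)$ bits. We have encoded
$2^{n-1}$ inputs injectively in $n-\ell+\Order(ps)$ bits. Thus
$\ell=\Order(ps)$, that is, $s=\Omega(n/p^2)$.
\end{proof}

\section*{Open problems}

Fran\c{c}ois, Jain and Magniez ask whether the $\Omega(n/p)$ bound
survives when the write-only stream may be overwritten. We do not settle
this. The proof of Theorem~\ref{thm:main} uses the write-once rule only to
ensure that every write of a successful run is correct. Without that
rule, Theorem~\ref{thm:rw} still gives $\Omega(n/p^2)$.

It also remains to close the factor $2$ between Theorem~\ref{thm:main} and
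the naive algorithm.

\end{document}
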